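\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern, microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\dimB}{\overline{\dim}_{\mathrm B}}
\newcommand{\dimT}{\dim_{\mathrm{top}}}
\newcommand{\Demb}{D_{\mathrm{emb}}}
\newcommand{\Damb}{D_{\mathrm{amb}}}
\DeclareMathOperator{\Holdim}{H\ddot{o}ldim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Integrality of H\"older dimension}
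\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A78; Secondary 28A80, 30L05, 54F45}

\keywords{H\"older dimension, Hausdorff dimension, packing dimension,
bi-H\"older embedding, Cantor function, Antoine's necklace}

\begin{document}

\begin{abstract}
Minimizing Hausdorff dimension within the bi-H\"older class of a bounded metric space gives its H\"older dimension. We prove that this number is always an integer or infinite, which settles a question of Colvin. Kovalev recently proved this for spaces of finite upper box dimension. Our proof lowers the fractional part of Hausdorff, packing, or upper box dimension by an embedding into $c_0$ whose inverse has the best possible H\"older exponent. We also show that for compact subsets of $\R^3$ the infimum may increase if the images must stay in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

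Let $(X,d)$ be a nonempty bounded metric space. Call a metric $\rho$ on $X$
\emph{admissible} if $c\,d^a\le\rho\le C\,d^b$ for some $a,b,c,C>0$.
Colvin~\cite{Colvin} defined the \emph{H\"older dimension} of $X$ as
\begin{equation}\label{eq-HD}
\Holdim X=\inf\{\dimH(X,\rho)\colon \rho\text{ is admissible}\},
\end{equation}
with $\dimH$ denoting Hausdorff dimension. It is finite exactly when
$\dimH X$ is finite, and Szpilrajn's theorem
\cite[Theorem VII 2]{HurewiczWallman} bounds it from below by the
topological dimension $\dimT X$.

Question 1.14 of~\cite{Colvin} asks whether a noninteger value can occur
in~\eqref{eq-HD}. Kovalev \cite[Theorem 1.1]{Kovalev26} ruled this out for
spaces of finite upper box dimension and left the general case open. We
show that no such restriction is needed.

\begin{theorem}\label{thm-integer}
The H\"older dimension of every bounded metric space $X$ with
$\dimH X<\infty$ is an integer. In particular,
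\begin{equation}\label{eq-integer}
\dimT X\le\Holdim X\le\lfloor\dimH X\rfloor.
\end{equation}
\end{theorem}

The space is not assumed to be complete or totally bounded.
Theorem~\ref{thm-integer} comes from a quantitative statement that holds
for two other dimensions as well. If $N(X,r)$ is the smallest number of
closed balls of radius $r$ needed to cover $X$, the \emph{upper box} and
\emph{packing} dimensions of $X$ are
\[
\dimB X=\limsup_{r\to0}\frac{\log N(X,r)}{\log(1/r)},\qquad
\dimP X=\inf\Bigl\{\sup_m\dimB Y_m\colon X=\bigcup_{m\ge1}Y_m\Bigr\}.
\]
We write $c_0$ for the space of real sequences tending to zero, with the
supremum norm, and regard $\R^n$ as a coordinate subspace of $c_0$.

\begin{theorem}\label{thm-sharp}
Let $k\ge0$ be an integer, let $0<q<\sigma<1$, and put
\begin{equation}\label{eq-exponents}
\alpha=\frac{\sigma}{q},\qquad \beta=\frac{1-\sigma}{1-q}.
\end{equation}
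Let $\dim$ be any one of $\dimH$, $\dimP$, $\dimB$.
\begin{itemize}
\item[(i)] For every bounded metric space $(X,d)$ with $\dim X<k+\sigma$
there are a map $F\colon X\to c_0$ and constants $c,C>0$ such that
$\dim F(X)\le k+q$ and
\begin{equation}\label{eq-biholder}
c\,d(x,y)^\alpha\le\|F(x)-F(y)\|_\infty\le C\,d(x,y)^\beta
\qquad(x,y\in X).
\end{equation}
If $X\subset\R^n$, then $F$ can be chosen as a homeomorphism of $\R^n$
that acts on each coordinate separately and satisfies estimates of the
form~\eqref{eq-biholder} on all bounded sets.
\item[(ii)] The exponent $\alpha$ is optimal. For every $0<a<\alpha$ there
is a compact set $X\subset\R^{k+1}$ with $\dim X<k+\sigma$ such that
$\dim(X,\rho)>k+q$ whenever $\rho$ is admissible and $\rho\ge c\,d^a$ for
some $c>0$.
\end{itemize}
\end{theorem}

Part (i) also strengthens the Euclidean compression theorem
\cite[Theorem 1.2]{Kovalev26}. For a bounded set $E\subset\R^n$, two
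variants of~\eqref{eq-HD} are considered in that paper. The first, which
we denote by $\Demb(E)$, is the infimum of $\dimH f(E)$ over bi-H\"older
embeddings $f\colon E\to\R^n$. The second, $\Damb(E)$, allows only
homeomorphisms of $\R^n$ that are bi-H\"older on bounded sets. Clearly
$\Holdim E\le\Demb(E)\le\Damb(E)$, and \cite[Remark 3.3]{Kovalev26} raises
the question of equality. Both inequalities can be strict.

\begin{theorem}\label{thm-ambient}
There are compact sets $A\subset E\subset\R^3$ such that
\[
\Demb(A)=0<1\le\Damb(A),\qquad \Holdim E=0<1\le\Demb(E).
\]
\end{theorem}

Two cases of Theorem~\ref{thm-integer} predate~\cite{Kovalev26}. For
compact locally self-similar spaces, $\Holdim X=\dimT X$ by
\cite[Corollary 1.8]{Colvin}. For arbitrary bounded spaces, values in
$(0,1)$ were excluded in \cite[Theorem 3.3.5]{ColvinThesis} by means of
Kovalev's work on conformal dimension~\cite{Kovalev06}. The argument
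of~\cite{Kovalev26} begins with a bi-H\"older embedding of $X$ into some
$\R^n$, provided by a theorem of Foias and Olson~\cite{FoiasOlson}. Such an
embedding exists only if $\dimB X<\infty$, and this fails even for the
countable compact set $\{0\}\cup\{e_n/\log n\colon n\ge2\}\subset c_0$.

We take from~\cite{Kovalev26} the idea of applying independent random
translates of a singular function to the coordinates and covering the
resulting rectangles by cubes. With $n$ coordinates, the expected cost of
such a cover carries a factor of order $n^{k+1}$. Our main observation is
that $n$ may depend on the ball being covered: on a ball of radius $r$ it
can be as large as a small power of $1/r$. We therefore choose efficient
covers of $X$ first, and then construct coordinates of which, at each
coarse scale, only $O(i^\eta)$ are nonzero on the $i$th ball. Here $\eta>0$
is as small as we wish. The optimal exponent is obtained by treating the
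scales separately, which lets us use a Cantor function in place of the
strictly increasing function of~\cite{Kovalev26}.

The coordinates are built from Matou\v{s}ek's embedding of finite metric
spaces~\cite{Matousek}, with cutoffs of the kind used to embed separable
spaces into $c_0$~\cite{Aharoni}. Embeddings in which the $i$th point has
few nonzero coordinates were introduced for finite spaces by Elkin,
Filtser, and Neiman~\cite{EFN} under the name of prioritized dimension. The
closest of these to ours is due to Elkin and Neiman~\cite{ElkinNeiman}. Its
distortion grows with $i$ and its dimension depends on the size of the
space. Lemma~\ref{lem-sparse} avoids both losses by working at a single
scale.

We do not determine the best value of $\beta$ in~\eqref{eq-biholder}. In
particular, we do not know whether $F$ can always be made Lipschitz.

\section{Random translates of a Cantor function}\label{sec-scalar}

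Fix $k,q,\sigma,\alpha,\beta$ as in Theorem~\ref{thm-sharp}. Then
\begin{equation}\label{eq-relations}
0<\beta<1<\alpha,\qquad \alpha q=\sigma=1-\beta+\beta q.
\end{equation}
Balls $B(x,r)$ are closed, and the constant $C$ may change from line to
line.

For $0<\tau<1$ let $K_\tau\subset[0,1]$ be the Cantor set whose $m$th
generation consists of $2^m$ intervals of length $2^{-m/\tau}$, two at the
ends of each interval of the preceding generation. Let $\mu_\tau$ be the
probability measure that gives mass $2^{-m}$ to each of these intervals.
Let $h(u)=\mu_\beta([0,u])$ for $0\le u\le1$, and extend $h$ to a
continuous nondecreasing function on $\R$ with $h(u+1)=h(u)+1$.

\begin{lemma}\label{lem-scalar}
The function $h$ satisfies
\begin{align}
|h(u)-h(v)|&\le6|u-v|^\beta &&(|u-v|\le1),\label{eq-small}\\
1\le|h(u)-h(v)|&\le2|u-v| &&(|u-v|\ge1).\label{eq-large}
\end{align}
Let $u\in\R$, $0<r\le1$, and $\Delta=h(u+T+r)-h(u+T)$, where $T$ is uniform
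on $[0,1]$. Then
\begin{equation}\label{eq-moments}
\EE\Delta=r,\qquad \EE\Delta^q\le Cr^\sigma,
\end{equation}
where $C$ depends only on $\beta$.
\end{lemma}

\begin{proof}
Monotonicity and the identity $h(u+1)=h(u)+1$ give~\eqref{eq-large}. The
same identity gives $\EE\Delta=\int_u^{u+r}(h(t+1)-h(t))\,dt=r$.

Put $\lambda=2^{-1/\beta}$ and choose $m\ge0$ with
$\lambda^{m+1}<r\le\lambda^m$, so that $r^\beta\le2^{-m}<2r^\beta$.
Consider the intervals of the $m$th generation of $K_\beta$ together with
their integer translates. An interval of length $r$ meets at most three of
them, which proves~\eqref{eq-small}. The increment $\Delta$ vanishes unless
$[u+T,u+T+r]$ meets one of them, and this has probability at most
$2^m(\lambda^m+r)\le2\lambda^{-1}r^{1-\beta}$. By~\eqref{eq-small}
and~\eqref{eq-relations},
$\EE\Delta^q\le2\lambda^{-1}r^{1-\beta}(6r^\beta)^q\le12\lambda^{-1}r^\sigma$.
\end{proof}

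The proof of~\eqref{eq-small} also shows that
\begin{equation}\label{eq-frostman}
\mu_\tau(I)\le6|I|^\tau\qquad\text{for every interval $I$ and every }
0<\tau<1.
\end{equation}

\section{Sparse coordinates}\label{sec-sparse}

We need the following theorem of Matou\v{s}ek~\cite{Matousek}; see also
\cite[Chapter 15]{MatousekBook}.

\begin{theorem}\label{thm-matousek}
There is an absolute constant $C$ such that for all integers $p,N\ge2$,
every metric space $(Y,d)$ with at most $N$ points admits a map
$f\colon Y\to\R^n$ with $n\le CpN^{1/p}\log N$ and
\[
d(x,y)\le\|f(x)-f(y)\|_\infty\le(2p-1)\,d(x,y)\qquad(x,y\in Y).
\]
\end{theorem}

\begin{lemma}\label{lem-sparse}
For every $\eta>0$ there is $M\ge1$ with the following property. Let
$(x_i)_{i\ge1}$ be a dense sequence in a metric space $(X,d)$, possibly
with repetitions, and let $R>0$. Then there is a countable family $\GG$ of
$(M/R)$-Lipschitz functions $g\colon X\to[-M,M]$ such that
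\begin{itemize}
\item[(i)] if $R\le d(x,y)\le2R$, then $|g(x)-g(y)|\ge1$ for some
$g\in\GG$;
\item[(ii)] for each $i$, all but at most $Mi^\eta$ members of $\GG$ vanish
identically on $B(x_i,R/M)$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescaling the metric, we may assume $R=1$. Fix an integer $p\ge2$ with
$1/p<\eta$, and put $D=2p-1$ and $\delta=1/(20D)$. For $m\ge1$ let
\[
X_m=\{x_i\colon i<2^m\},\qquad u_m(x)=\dist(x,X_m).
\]
Apply Theorem~\ref{thm-matousek} to $X_m$ and extend each coordinate to $X$
by McShane's theorem. We get a family $\mathcal F_m$ of at most
$C_\eta2^{m\eta}$ real $D$-Lipschitz functions on $X$ such that
\begin{equation}\label{eq-finite}
\max_{f\in\mathcal F_m}|f(x')-f(y')|\ge d(x',y')\qquad(x',y'\in X_m).
\end{equation}
Define $\varphi_1=1$ and
\[
\varphi_{m+1}=\min\{1,(u_m/\delta-1)_+\},\qquad
\psi_m=\min\{1,(u_m-\delta)_+\}\qquad(m\ge1).
\]
The functions of \emph{generation} $m$ are
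\[
\delta^{-1}\psi_m,\qquad \delta^{-1}\varphi_m\cos(f/D),\qquad
\delta^{-1}\varphi_m\sin(f/D)\qquad(f\in\mathcal F_m),
\]
and $\GG$ is the union of all generations. Its members are bounded by
$\delta^{-1}$ and are $2\delta^{-2}$-Lipschitz. We will take
$M\ge2\delta^{-2}$, so that also $1/M\le\delta$.

Suppose that $1\le d(x,y)\le2$. By density there is a least $m$ with
$\min\{u_m(x),u_m(y)\}<2\delta$, say $u_m(x)<2\delta$. Minimality implies
$\varphi_m(x)=\varphi_m(y)=1$. If $u_m(y)\ge3\delta$, then
$\psi_m(y)-\psi_m(x)\ge\delta$, and (i) holds. Otherwise there are
$x',y'\in X_m$ with $d(x,x')+d(y,y')<5\delta$. By~\eqref{eq-finite}, some
$f\in\mathcal F_m$ satisfies
\[
2D\ge|f(x)-f(y)|\ge1-5\delta-5D\delta\ge\tfrac12.
\]
Thus $\theta=|f(x)-f(y)|/D$ lies in $[10\delta,2]$. The points of the unit
circle with arguments $f(x)/D$ and $f(y)/D$ are at Euclidean distance
$2\sin(\theta/2)\ge\theta/2\ge5\delta$, so one of their two coordinates
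differs by at least $\delta$. This proves (i).

If $i<2^{m-1}$, then $x_i\in X_{m-1}$ and $u_m\le u_{m-1}\le\delta$ on
$B(x_i,\delta)$. Hence $\varphi_m$ and $\psi_m$ vanish on this ball, and so
does all of generation $m$. The other generations contain at most
\[
\sum_{m\colon 2^m\le2i}\bigl(1+2C_\eta2^{m\eta}\bigr)\le Mi^\eta
\]
functions, provided that $M$ is large enough in terms of $\eta$.
\end{proof}

\section{Rectangular covers in \texorpdfstring{$c_0$}{c0}}
\label{sec-rectangles}

By the \emph{sides} of a nonempty bounded set $S\subset c_0$ we mean the
diameters $w_\nu$ of its projections to the coordinate axes. Put
\[
\ell_m(S)=\sup_{|J|=m}\ \min_{\nu\in J}w_\nu,\qquad
\Phi(S)=\ell_1(S)\cdots\ell_k(S)\,\ell_{k+1}(S)^q,
\]
where $J$ runs over sets of coordinates. Then
$\diam S=\ell_1(S)\ge\ell_2(S)\ge\cdots$, and each $\ell_m$ is monotone
under inclusion. The quantity $\Phi$ is analogous to the singular value
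function of~\cite{Falconer}. The next lemma adapts
\cite[Lemma 3.1]{Kovalev26} to infinitely many coordinates. As usual,
$\HH^s_\infty$ denotes Hausdorff content, which has the same null sets as
the Hausdorff measure $\HH^s$.

\begin{lemma}\label{lem-rectangle}
Let $S\subset c_0$ be nonempty and bounded.
\begin{itemize}
\item[(i)] If $t>0$ and $t\ge\ell_{k+1}(S)$, then $S$ can be covered by at
most $\prod_{m=1}^k(1+\ell_m(S)/t)$ sets of diameter at most $t$.
Consequently, $\HH^{k+q}_\infty(S)\le2^k\Phi(S)$.
\item[(ii)] Suppose that $S$ is random, that $L_1,\dots,L_N$ are
independent nonnegative random variables, and that for every outcome any
$k+1$ sides of $S$ are bounded above by $k+1$ terms of this list with
distinct indices. Then $\Phi(S)\le\Psi$ for a random variable $\Psi$ with
\[
\EE\Psi\le\Bigl(\sum_\nu\EE L_\nu\Bigr)^k\sum_\nu\EE L_\nu^q.
\]
\end{itemize}
\end{lemma}

\begin{proof}
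In (i), at most $k$ sides exceed $t$, and the $m$th largest of these is at
most $\ell_m(S)$. Cover the corresponding projections by intervals of
length $t$, and leave the other coordinates undivided. This gives the
required cover, and hence
$\HH^{k+q}_\infty(S)\le t^q\prod_{m=1}^k(t+\ell_m(S))$. Now let $t$
decrease to $\ell_{k+1}(S)$.

In (ii), for $m\le k+1$ the number $\ell_m(S)$ does not exceed the $m$th
largest term of the list. We can therefore take
$\Psi=\sum L_{\nu_1}\cdots L_{\nu_k}L_{\nu_{k+1}}^q$, summed over ordered
tuples of distinct indices. The expectation of each product factors by
independence.
\end{proof}

\begin{proposition}\label{prop-sum}
Let $\diam X\le1$ and $0<s<k+\sigma$. Let $B_i=B(x_i,r_i)$, $i\ge1$, be
balls in $X$ whose centers are dense and whose radii are positive, with
$\sum_ir_i^s\le1$. Then there is a map $F\colon X\to c_0$ that
satisfies~\eqref{eq-biholder} and
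\begin{equation}\label{eq-sum}
\sum_{i}\Phi(F(B_i))<\infty.
\end{equation}
If $X\subset\R^n$, then $F$ can be chosen as a homeomorphism of $\R^n$ of
the kind described in Theorem~\ref{thm-sharp}(i).
\end{proposition}

\begin{proof}
Reorder the balls so that the radii are nonincreasing. Then $r_i\le1$ and
$i\le r_i^{-s}$. Choose $\eta>0$ such that
\begin{equation}\label{eq-eta}
k+\sigma-s(k+1)\eta>s.
\end{equation}
For $j\ge1$ let $\GG_j$ be the family given by Lemma~\ref{lem-sparse} for
the sequence $(x_i)$ and $R=2^{-j}$. The constant $M$ is the same for all
$j$. Index the coordinates by the pairs $(j,g)$ with $g\in\GG_j$, take
independent random variables $T_{j,g}$ uniform on $[0,1]$, and define
\begin{equation}\label{eq-random-map}
F_T(x)_{j,g}=2^{-j\alpha}\bigl(h(g(x)+T_{j,g})-h(T_{j,g})\bigr).
\end{equation}
This number has absolute value at most $2M2^{-j\alpha}$. For fixed $j$,
every $x$ lies in one of the balls $B(x_i,2^{-j}/M)$, so $g(x)\ne0$ for
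only finitely many $g\in\GG_j$. Hence $F_T(x)\in c_0$.

We check~\eqref{eq-biholder} for every $T$. Given $x\ne y$, choose $j\ge1$
with $2^{-j}\le d(x,y)\le2^{1-j}$. Lemma~\ref{lem-sparse}(i)
and~\eqref{eq-large} give
\[
\|F_T(x)-F_T(y)\|_\infty\ge2^{-j\alpha}\ge2^{-\alpha}d(x,y)^\alpha.
\]
On the other hand, $|h(u)-h(v)|\le C|u-v|^\beta$ for $|u-v|\le2M$. Since
$\beta<\alpha$, every coordinate satisfies
\[
|F_T(x)_{j,g}-F_T(y)_{j,g}|
\le C2^{-j\alpha}\bigl(M2^jd(x,y)\bigr)^\beta\le CM^\beta d(x,y)^\beta.
\]

Now fix $i$ and write $r=r_i$. The constants below do not depend on $i$.
Call a scale $j$ \emph{coarse} if $2M2^jr\le1$. There are at most
$\log_2(1/r)$ coarse scales. For such $j$ we have
$B_i\subset B(x_i,2^{-j}/M)$, so at most $Mi^\eta$ functions $g\in\GG_j$
are not identically zero on $B_i$. For each of these, the corresponding
side of $F_T(B_i)$ is at most
\[
L_{j,g}=2^{-j\alpha}\bigl(h(g(x_i)+M2^jr+T_{j,g})
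-h(g(x_i)-M2^jr+T_{j,g})\bigr).
\]
These random variables are independent. By~\eqref{eq-moments} and the
relation $\alpha q=\sigma$,
\[
\EE L_{j,g}=2M2^{j(1-\alpha)}r,\qquad
\EE L_{j,g}^q\le C2^{-j\alpha q}(2^jr)^\sigma=Cr^\sigma.
\]
If $j$ is not coarse, then $2^{-j}<2Mr$, so all sides of $F_T(B_i)$ at
scale $j$ are at most $w=4M(2Mr)^\alpha$. Note that $w\le Cr$ and
$w^q\le Cr^\sigma$.

Form a list $(L_\nu)$ from the variables $L_{j,g}$ and $k+1$ copies of the
constant $w$. It satisfies the hypothesis of Lemma~\ref{lem-rectangle}(ii)
for $S=F_T(B_i)$. Since $\alpha>1$,
\[
\sum_\nu\EE L_\nu\le Ci^\eta r,\qquad
\sum_\nu\EE L_\nu^q\le Ci^\eta r^\sigma\log(2/r).
\]
Thus $\Phi(F_T(B_i))\le\Psi_i$, where by $i\le r_i^{-s}$
and~\eqref{eq-eta},
\begin{equation}\label{eq-expected-cost}
\EE\Psi_i\le Ci^{(k+1)\eta}r_i^{k+\sigma}\log(2/r_i)\le Cr_i^s.
\end{equation}
The sum $\sum_i\Psi_i$ has finite expectation, so $F=F_T$
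satisfies~\eqref{eq-sum} for almost every $T$.

For $X\subset\R^n$ we add up the scales instead. With independent $T_j$
uniform on $[0,1]$, let
\[
f(u)=\sum_{j\ge1}2^{-j\alpha}\bigl(h(2^ju+T_j)-h(T_j)\bigr),\qquad u\in\R.
\]
The series converges locally uniformly because $\alpha>1$. Let $L$ be the
increment of $f$ over an interval of length $0<r\le2$. By~\eqref{eq-large},
the terms with $2^jr>1$ contribute between $(r/4)^\alpha$ and $Cr^\alpha$
to $L$. There are at most $\log_2(2/r)$ other terms. By
Lemma~\ref{lem-scalar}, the contribution of such a term is at most
$6\cdot2^{j(\beta-\alpha)}r^\beta$, has mean $2^{j(1-\alpha)}r$, and has
$q$th moment at most $Cr^\sigma$. Summing, and using
$(u+v)^q\le u^q+v^q$, we find
\[
(r/4)^\alpha\le L\le Cr^\beta,\qquad \EE L\le Cr,\qquad
\EE L^q\le Cr^\sigma\log(4/r).
\]
Let $f_1,\dots,f_n$ be independent copies of $f$. Then
$F(y)=(f_1(y_1),\dots,f_n(y_n))$ is a homeomorphism of $\R^n$ with
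estimates~\eqref{eq-biholder} on bounded sets. The nonzero sides of
$F(B_i)$ are bounded by $n$ independent increments over intervals of length
$2r_i$. Apply Lemma~\ref{lem-rectangle}(ii) to these increments and $k+1$
zeros. We obtain~\eqref{eq-expected-cost} again, and~\eqref{eq-sum} holds
almost surely.
\end{proof}

\section{Integrality and the optimal exponent}\label{sec-integer}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}(i)]
Rescale so that $\diam X\le1$, and choose $s$ with $\dim X<s<k+\sigma$.

Suppose first that $\dim=\dimH$. For each $m\ge1$ there is a countable
cover $\mathcal B_m$ of $X$ by balls with positive radii $r_B$ such that
$\sum_{B\in\mathcal B_m}r_B^s\le2^{-m}$. The balls of all these covers,
listed with multiplicity, satisfy the hypotheses of
Proposition~\ref{prop-sum}. For the resulting map $F$,
Lemma~\ref{lem-rectangle}(i) gives
\[
\HH^{k+q}_\infty(F(X))\le2^k\sum_{B\in\mathcal B_m}\Phi(F(B))
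\qquad(m\ge1).
\]
By~\eqref{eq-sum} the right side tends to $0$ as $m\to\infty$. Hence
$\HH^{k+q}(F(X))=0$.

In the other two cases, write $X=\bigcup_{m\ge1}Y_m$ with $Y_m$ nonempty
and $\dimB Y_m<s$. If $\dim=\dimB$, take $Y_m=X$ for all $m$. Let
$Z_{m,j}\subset Y_m$ be the set of centers of a smallest cover of $Y_m$ by
balls of radius $2^{-j}$. Choose $j_m$ so large that
\[
\sum_{j\ge j_m}|Z_{m,j}|\,(5\cdot2^{-j})^s\le2^{-m}.
\]
Apply Proposition~\ref{prop-sum} to the balls $B(z,5\cdot2^{-j})\subset X$
with $m\ge1$, $j\ge j_m$, and $z\in Z_{m,j}$. It suffices to show that
$\dimB F(Y_m)\le k+q$ for each $m$. We use a stopping argument similar to
Kaufman's for Sobolev maps~\cite{Kaufman}.

Fix $m$ and $0<t<1$. Since $F$ is continuous, for each $y\in Y_m$ there is
a least $j\ge j_m$ such that $\ell_{k+1}(F(B(y,2^{1-j})))\le t$. Choose
$z\in Z_{m,j}$ with $d(y,z)\le2^{-j}$, and put $B=B(z,2^{-j})$ and
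$B^*=B(z,5\cdot2^{-j})$. Then
\[
y\in B\subset B(y,2^{1-j})\subset B(y,2^{2-j})\subset B^*.
\]
In particular, Lemma~\ref{lem-rectangle}(i) applies to $F(B)$ and $t$. If
$j=j_m$, it covers $F(B)$ by at most $(1+t^{-1}\diam F(X))^k$ sets of
diameter at most $t$. If $j>j_m$, then $\ell_{k+1}(F(B^*))>t$ by the
minimality of $j$, and the number of sets is at most
\[
\prod_{l=1}^k\frac{2\ell_l(F(B^*))}{t}\le2^kt^{-k-q}\,\Phi(F(B^*)).
\]
Sum these bounds over the distinct pairs $(j,z)$ that occur. Since
$Z_{m,j_m}$ is finite and~\eqref{eq-sum} holds, we get
$N(F(Y_m),t)\le C_mt^{-k-q}$ with $C_m$ independent of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-integer}]
Let $k=\lfloor\Holdim X\rfloor$. By~\eqref{eq-HD} there are an admissible
metric $\rho$ and $0<\sigma<1$ such that $\dimH(X,\rho)<k+\sigma$. Given
$0<q<\sigma$, apply Theorem~\ref{thm-sharp}(i) to the bounded space
$(X,\rho)$. The metric $\|F(x)-F(y)\|_\infty$ is admissible for $(X,\rho)$,
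and hence for $(X,d)$. Therefore $\Holdim X\le k+q$. Letting $q\to0$ gives
$\Holdim X=k$, and~\eqref{eq-integer} follows from
$\dimT X\le\Holdim X\le\dimH X$.
\end{proof}

\begin{remark}
The same proof shows that the infima of $\dimP(X,\rho)$ and of
$\dimB(X,\rho)$ over admissible metrics are integers or infinite.
\end{remark}

Colvin~\cite{Colvin} showed that the product of a cube with the
middle-thirds Cantor set does not attain its H\"older dimension. The
optimality of $\alpha$ is a quantitative form of this fact.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}(ii)]
Choose $\tau$ with $aq<\tau<\sigma$, and let $X=[0,1]^k\times K_\tau$. Then
$\dimB X=k+\tau<k+\sigma$. Let $\rho\ge c\,d^a$ be admissible. As
$\dimH\le\dimP\le\dimB$ and $\tau/a>q$, it is enough to prove that
$\HH^{k+\tau/a}(X,\rho)>0$.

Suppose not. For each $m\ge1$, cover $X$ by countably many sets $U_{m,i}$
of $\rho$-diameter at most $t_{m,i}>0$, where
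$\sum_it_{m,i}^{k+\tau/a}\le2^{-m}$. The projection of $U_{m,i}$ to
$K_\tau$ lies in a closed interval $I_{m,i}$ of length $(t_{m,i}/c)^{1/a}$.
By~\eqref{eq-frostman}, the functions
\[
W_m(y)=\sum_{i\colon y\in I_{m,i}}t_{m,i}^k
\]
satisfy $\int W_m\,d\mu_\tau\le C2^{-m}$. Hence $W_m(y)\to0$ for some
$y\in K_\tau$. The sets $U_{m,i}$ with $y\in I_{m,i}$ cover
$[0,1]^k\times\{y\}$. For $k=0$ this forces $W_m(y)\ge1$, a contradiction.
For $k\ge1$ it shows that $([0,1]^k\times\{y\},\rho)$, a topological
$k$-cube, has zero $\HH^k$ measure. This is impossible by Szpilrajn's
theorem, according to which a space with zero $\HH^k$ measure has
topological dimension less than $k$ \cite[Chapter VII]{HurewiczWallman}.
\end{proof}

\section{A fixed ambient space}\label{sec-ambient}

In this section we use the Euclidean norm $|\cdot|$. Let $A\subset\R^3$ be
a self-similar Antoine necklace; see \cite[Section 3]{FletcherWu} for a
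construction. We need two of its properties. First, $A$ is compact and is
the disjoint union of its images under contracting similarities
$S_1,\dots,S_N$ of $\R^3$. Second, $\R^3\setminus A$ contains a
noncontractible loop \cite[Chapter 18]{Moise}.

Put $u(x)=\dist(x,A)$. For each $m\ge1$ choose a finite $e^{-m-1}$-dense
subset of the compact set $\{1/(m+1)\le u\le1/m\}$, and let $E$ be the
union of these subsets with $A$. Then $E$ is compact, $E\setminus A$ is
countable, and
\begin{equation}\label{eq-dense}
\dist(x,E)\le e^{-1/u(x)}\qquad(0<u(x)\le1).
\end{equation}

For homeomorphisms of $\R^3$, the conclusion of the next lemma is
classical: a closed set of zero length in $\R^3$ has simply connected
complement~\cite{MRV}. Condition~\eqref{eq-dense} lets us carry that
argument over to maps defined only on $E$.

\begin{lemma}\label{lem-wild}
Every bi-H\"older embedding $f\colon E\to\R^3$ satisfies $\HH^1(f(A))>0$.
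\end{lemma}

\begin{proof}
By McShane's theorem, $f$ and $f^{-1}$ extend to maps
$f,g\colon\R^3\to\R^3$ that are H\"older with a common exponent
$0<\theta\le1$. Comparing $x$ with a nearest point of $E$ gives
$|g(f(x))-x|\le C\dist(x,E)^{\theta^2}$ when $\dist(x,E)\le1$. Let $p\in A$
be the fixed point of $S_1$. By~\eqref{eq-dense}, there is $r>0$ such that
the open ball $U$ with center $p$ and radius $2r$ satisfies
\begin{equation}\label{eq-near-identity}
|g(f(x))-x|\le\tfrac14u(x)\le\tfrac14|x-p|\qquad(x\in\overline U).
\end{equation}

Let $K=B(p,r)$. We claim that $f(K)\subset\Omega\subset f(U)$ for some open
set $\Omega$. By~\eqref{eq-near-identity}, the Brouwer degree
$\deg(g\circ f,U,p)$ equals $1$. The product formula
\cite[Theorem 5.1]{Deimling} states that
\[
\deg(g\circ f,U,p)=\sum_\Omega\deg(f,U,\Omega)\deg(g,\Omega,p),
\]
where $\Omega$ runs over the bounded components of
$\R^3\setminus f(\partial U)$. Choose $\Omega$ for which both factors are
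nonzero. Then $\Omega\subset f(U)$, and there is $x\in U$ with
$f(x)\in\Omega$ and $g(f(x))=p$. By~\eqref{eq-near-identity}, $x=p$. The
same estimate shows that $|g\circ f-p|$ is at most $5r/4$ on $K$ and at
least $3r/2$ on $\partial U$. Thus the connected set $f(K)$ misses
$f(\partial U)$ and meets $\Omega$, which proves the claim.

Applying a high iterate of $S_1$ to $A$ and to a noncontractible loop in
its complement, we obtain a compact set $A'\subset A$ and a loop $\gamma$
in $K\setminus A'$ that is not contractible in $\R^3\setminus A'$. Extend
$\gamma$ to a continuous map $P_0$ from the closed unit disk $\mathbb D$
into $K$, and approximate $f\circ P_0$ uniformly by a Lipschitz map
$P_1\colon\mathbb D\to\R^3$.

Suppose that $\HH^1(f(A))=0$. Then $\HH^3(f(A')\times\mathbb D)=0$, so the
difference set $f(A')-P_1(\mathbb D)$ has zero volume. Hence there are
arbitrarily small vectors $v$ for which $P=P_1+v$ omits $f(A')$. We can
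make $P$ so close to $f\circ P_0$ that $P(\mathbb D)\subset\Omega$ and, in
view of~\eqref{eq-near-identity},
\begin{equation}\label{eq-loop}
|g(P(\zeta))-\gamma(\zeta)|<\dist(\gamma(\zeta),A')
\qquad(\zeta\in\partial\mathbb D).
\end{equation}
Every value of $P$ has the form $f(x)$ with $x\in U\setminus A'$. For such
$x$ we have $|g(f(x))-x|\le\frac14\dist(x,A')$, so $g(f(x))\notin A'$. Thus
$g\circ P$ maps $\mathbb D$ into $\R^3\setminus A'$. By~\eqref{eq-loop},
the linear homotopy from its boundary loop to $\gamma$ also avoids $A'$.
This contradicts the choice of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ambient}]
Lemma~\ref{lem-wild} gives $\Demb(E)\ge1$. It also gives $\Damb(A)\ge1$,
because the homeomorphisms allowed in $\Damb$ restrict to bi-H\"older
embeddings of $E$.

Each $x\in A$ has a unique address $(\omega_l(x))_{l\ge1}$ with entries in
$\{1,\dots,N\}$. Since the sets $S_i(A)$ are disjoint, there are
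$0<\lambda_1\le\lambda_2<1$ such that
$c\lambda_1^n\le|x-y|\le C\lambda_2^n$ whenever the addresses of $x$ and
$y$ first differ in position $n$. For $0<\kappa<\min\{\lambda_1,1/(2N)\}$
define $\phi(x)=\sum_l\omega_l(x)\kappa^l$. Then $|\phi(x)-\phi(y)|$ is
comparable to $\kappa^n$, so $\phi\colon A\to\R$ is Lipschitz and has a
H\"older inverse. Moreover, $\dimH\phi(A)\le\log N/\log(1/\kappa)$. Letting
$\kappa\to0$ shows that $\Demb(A)=0$.

Extend $\phi$ to a Lipschitz function on $E$, and consider the Lipschitz
map
\[
G\colon E\to\R^5,\qquad G(x)=\bigl(\phi(x),\,u(x),\,u(x)x\bigr).
\]
For $x,y\in E$ let $t=|G(x)-G(y)|$. Then
\[
u(x)|x-y|\le|u(x)x-u(y)y|+|u(x)-u(y)|\,|y|\le Ct.
\]
If $u(x)>\sqrt t$, it follows that $|x-y|\le C\sqrt t$. Otherwise $x$ and
$y$ lie within $C\sqrt t$ of points $x',y'\in A$, and these satisfy
$|\phi(x')-\phi(y')|\le C\sqrt t$. Since $\phi|_A$ has a H\"older inverse,
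$|x-y|$ is again bounded by a constant times a fixed positive power of $t$.
Thus $G$ is bi-H\"older. Finally, $u=0$ on $A$ and $E\setminus A$ is
countable, so $\dimH G(E)=\dimH\phi(A)$. Letting $\kappa\to0$ gives
$\Holdim E=0$.
\end{proof}

\section{AI use disclosure}

The arguments and text of this paper were produced by Claude (Anthropic).

\end{document}
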